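\documentclass[12pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{remark}[thm]{Remark}
\newtheorem{question}[thm]{Question}
\numberwithin{equation}{section}

\newcommand{\bP}{\mathbf P}
\newcommand{\bA}{\mathbf A}
\newcommand{\bZ}{\mathbf Z}
\newcommand{\bx}{\mathbf x}
\newcommand{\cO}{\mathcal O}
\newcommand{\cI}{\mathcal I}
\newcommand{\cH}{\mathcal H}
\newcommand{\fm}{\mathfrak m}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\Cam}{Cam}
\DeclareMathOperator{\CalCam}{CalCam}
\DeclareMathOperator{\Hilb}{Hilb}
\DeclareMathOperator{\Flag}{Flag}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Isom}{Isom}
\DeclareMathOperator{\PGL}{PGL}

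\title{Two Hilbert schemes in computer vision:\\ a short proof and two corrections}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of the theorem of Lieblich and Van Meter that embeds
moduli spaces of camera configurations in Hilbert schemes. Two identities among
the equations of a multiview variety replace their deformation theory, and one
factorization of a quadric governs the calibrated case. Two of their assertions
about three or more calibrated views turn out to be false as stated: the moduli
space has a second component, and its embedding is not open at certain collinear
configurations. We determine the exceptions exactly and prove all of the other
assertions in full.
\end{abstract}

\section{Introduction}

In this paper we study the moduli of pinhole cameras by means of linear algebra.
A configuration of $n$ cameras is a rational map
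$\bP^3\dashrightarrow(\bP^2)^n$, and the closure of its image is called the
joint image. Aholt, Sturmfels and Thomas \cite{AST} studied configurations
through a Hilbert scheme containing their joint images. Lieblich and Van Meter
\cite{LV} made this functorial and extended it to calibrated cameras. Our subject
is the main theorem of \cite{LV}. For background on multiview geometry, see
\cite{HZ}.

\subsection{Our results}

Fix a smooth conic $C_i$ in each image plane. A calibration of a configuration
is a plane conic $C\subset\bP^3$, possibly singular, that the $i$th camera maps
into $C_i$ for every $i$. As in \cite{LV}, $\Cam_n$ and $\CalCam_n$ denote the
moduli functors of configurations with distinct centers, without and with a
calibration. Write $N_n\subset\CalCam_n$ for the open locus where $C$ is smooth
and $D_n$ for its complement. Call a calibrated configuration \emph{isotropic}
if all of its centers lie on a line that meets $C$.

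\begin{thm}\label{main}
For $n>1$, the functors $\Cam_n$ and $\CalCam_n$ are represented by smooth
quasi-projective schemes.
\begin{enumerate}
\item[(1)] $\Cam_n$ is irreducible of dimension $11n-15$, and the joint image
gives a locally closed embedding
\[\Cam_n\hookrightarrow\Hilb_{(\bP^2)^n}.\]
For $n>2$ it is an open immersion, and so lands in the smooth locus.
\item[(2)] $N_n$ is irreducible of dimension $6n-7$, and $N_2$ is dense in
$\CalCam_2$. For $n>2$, the locus $D_n$ is open and closed, and is irreducible of
dimension $7n-10$. For all $n>1$ there is a natural locally closed embedding
\[\Flag:\CalCam_n\hookrightarrow
\Hilb_{C_1\times\cdots\times C_n\subset(\bP^2)^n}.\]
For $n>2$ it is an open immersion near a point if and only if that point is not
isotropic.
\item[(3)] The decalibration morphism $\nu_n:\CalCam_n\to\Cam_n$ is finite (hence
proper) and unramified. For $n=2$ it is \'etale of degree $2$ over its image. For
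$n>2$ it is generically injective, it is not injective, and it restricts to a
closed immersion on each of $N_n$ and $D_n$.
\end{enumerate}
\end{thm}

This contains every assertion of the main theorem of \cite{LV} except two. For
$n>2$ that theorem says that $\CalCam_n$ is irreducible of dimension $6n-7$, and
that $\Flag$ is an open immersion everywhere. \emph{Both assertions are false}, by
Propositions~\ref{degenerate} and~\ref{notopen}, and part (2) is their corrected
form. Discarding $D_n$ does not restore the original statement, since $\nu_n$
then becomes injective and $\Flag$ still fails to be open.

One example displays all of the exceptional behavior. Take distinct scalars
$c_i$ and put
\begin{equation}\label{example}
\phi_i=(x-c_iw,\ y,\ z),\qquad C_i=\{xz=y^2\}.
\end{equation}
This configuration has two calibrations, both isotropic: a smooth conic in the
plane $w=0$ and a double line in the plane $z=0$. Real cameras calibrated by the
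absolute conic are never isotropic, so the corrections do not affect them.

\subsection{Methods and earlier work}

The proof rests on three ideas and uses no result of \cite{LV}.

\begin{enumerate}
\item The joint image is a \emph{determinantal scheme} of the expected
codimension. This gives flatness and base change, which \cite{LV} obtains from a
resolution, formal functions and derived base change. The equations are classical
\cite{HA,AST}. Ito, Miura and Ueda \cite{IMU} use the same matrix, and the
Cohen--Macaulay property, for sufficiently general projections.

\item \emph{Two cameras determine the ambient space}, and each further camera has
$11$ parameters. We show that first-order deformations of the joint image obey
the same count, $7+11(n-2)$. The only issue is that the fundamental form must
keep rank two, and this follows from the identities \eqref{syz1} and
\eqref{syz2}. They replace the rigidity of blowups and the cotangent complex in
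\cite{LV}. The strategy of bounding a tangent space by $11n-15$ comes from
\cite{AST}, where it is carried out at one monomial ideal. Dominance onto a
component of the Hilbert scheme is proved for a wider class of projections in
\cite{IMU}.

\item \emph{A calibration is a plane}, and for two cameras the two possible
planes are the factors of one quadric. This replaces the lifting arguments and
the classification of intersections of cones in \cite{LV}. The pencil of two
cones appears in work of Quan \cite{Quan}, and the involution exchanging the two
calibrations is taken from \cite[\S4.2]{LV}. Our normal form for smooth
calibrations is standard. Kileel \cite{Kileel} uses it for three views and proves
uniqueness of calibrated reconstruction for non-collinear centers. Collinear
triples are also exceptional in the work of Rydell and Sundelius \cite{RS} on
images of conics under fixed cameras.
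\end{enumerate}

\subsection{Conventions}

Schemes are locally noetherian, and $n>1$. Uncalibrated statements are proved
over $\bZ$. Calibrated statements are proved over any reduced noetherian
$\bZ[1/2]$-scheme $B$ with smooth conics $C_i\subset\bP^2_B$. Thus $B$ may be a
field, or the space of all $n$-tuples of smooth conics as in \cite{LV}.
Irreducibility and dimension refer to geometric fibers over the base, and $k$
denotes an algebraically closed field.

We use the existence of Hilbert schemes, the description $\Hom(\cI_V,\cO_V)$ of
their tangent spaces, and the following textbook facts.
\begin{enumerate}
\item[(F1)] In a regular scheme, the maximal minors of an $a\times b$ matrix,
$a\ge b$, define a subscheme whose components have codimension at most $a-b+1$.
If equality holds, it is Cohen--Macaulay
\cite[Theorem 13.10]{Mat}, \cite[Theorem 18.18]{Eis}.
\item[(F2)] A local homomorphism from a regular local ring $(A,\fm)$ to a
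Cohen--Macaulay local ring $A'$ is flat if $\dim A'=\dim A+\dim A'/\fm A'$
\cite[Theorem 23.1]{Mat}.
\item[(F3)] In a flat family of finite type, an open set containing the
associated points of all fibers is schematically dense \cite[11.10.10]{EGA}.
\item[(F4)] For morphisms locally of finite type: an unramified morphism that is
injective on geometric points is a monomorphism; a proper monomorphism is a
closed immersion; a flat monomorphism is an open immersion; and an $S$-morphism
with $S$-flat source is flat if it is flat on geometric fibers
\cite[17.2.6, 18.12.6, 17.9.1, 11.3.10]{EGA}.
\end{enumerate}

\section{The linear algebra of pinhole cameras}

In this section we recall the definitions of \cite{LV} and write down equations
for joint images and calibrations. We work over a scheme $S$ from the start.

\subsection{Basic definitions}

\begin{defn}
Let $P\to S$ be the projectivization of a vector bundle of rank four. A
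\emph{camera} is a rational map $P\dashrightarrow\bP^2_S$ given locally on $S$ by
three linear forms that are independent in every fiber. Their zero scheme is a
section of $P$, the \emph{center}. A \emph{configuration} is a tuple
$\Phi=(\phi_1,\dots,\phi_n)$ of cameras on one $P$ whose centers $p_1,\dots,p_n$
are pairwise disjoint. An isomorphism of configurations is an isomorphism of the
bundles $P$ commuting with the cameras.
\end{defn}

We also write $\phi_i$ for the vector of three forms, which is unique up to a
unit, and we use the same letter for a point and a vector representing it. The
coordinates on the $i$th image plane are $u_i=(x_i,y_i,z_i)$. The line through
$p_1$ and $p_2$ is $L$.

\begin{defn}
A \emph{plane conic} in $P$ is a relative effective divisor $C$ of degree two in
a relative plane $H\subset P$. It is a \emph{calibration} of $\Phi$ if each
$\phi_i$ maps the scheme $C\setminus p_i$ into $C_i$.
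\end{defn}

Any flat family $C\subset P$ whose geometric fibers are plane conics is a plane
conic, for a unique $H$. Indeed, by cohomology and base change the linear forms
surject onto the rank three bundle of sections of $\cO_C(1)$, and the kernel
defines $H$.

The functors $\Cam_n$ and $\CalCam_n$ send $S$ to the sets of isomorphism classes
of configurations $\Phi$ and of pairs $(\Phi,C)$.

\subsection{Pairs of cameras}

The following is the relative form of a classical fact \cite[Chapter 9]{HZ}.

\begin{lem}\label{pair}
Locally on $S$, there are coordinates on $P$ and on the first two image planes in
which
\[\phi_1=(x,y,z),\qquad\phi_2=(x,y,w).\]
The bilinear forms $F$ with $F(\phi_1,\phi_2)=0$ are then the multiples of the
\emph{fundamental form} $F_{12}=x_1y_2-y_1x_2$. Sending a pair to $F_{12}$
identifies $\Cam_2$ with the scheme of rank two forms in $\bP^8$.
\end{lem}

\begin{proof}
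The linear forms vanishing at $p_1$ and those vanishing at $p_2$ together span
all linear forms, so they meet in a subbundle of rank two. This gives the
coordinates. The nine products of an entry of $\phi_1$ with an entry of $\phi_2$
are distinct monomials except for $xy=yx$, which gives the second claim.

Every rank two form is locally $x_1y_2-y_1x_2$ in suitable coordinates, so it
comes locally from a pair. If a pair satisfies this relation, then the first two
entries of $\phi_2$ are a unit multiple of the first two entries of $\phi_1$. The
pair is therefore isomorphic to the displayed one. The displayed pair has no
nontrivial automorphism, so the local pairs glue uniquely. (The glued
$\bP^3$-bundle has a section, so it comes from a vector bundle.)
\end{proof}

\subsection{The joint image}

For $u\in(\bP^2)^n$, the condition that $\phi_i(p)$ be a multiple of $u_i$
consists of two linear equations in $p$. They define a line through $p_i$, the
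$i$th \emph{ray} of $u$. Together these equations form a $2n\times4$ matrix
$M(u)$, defined locally on $(\bP^2_S)^n$. Let $V=V(\Phi)$ be the zero scheme of
its maximal minors. Its formation commutes with base change.

Let $P^\circ\subset P$ be the open set of points $p$, other than the centers, at
which $M(\Phi(p))$ has rank three. The rank is smaller only if all rays coincide.
So in each geometric fiber, $P^\circ$ is the complement of $L$ if all centers lie
on $L$, and is the complement of the centers otherwise.

\begin{prop}\label{image}
The scheme $V$ is flat over $S$ with integral geometric fibers, and $\Phi$ maps
$P^\circ$ isomorphically onto a schematically dense open subscheme
$V^\circ\subset V$. In particular, $V$ is the scheme-theoretic joint image.
\end{prop}

\begin{proof}
Let $Z\subset P\times_S(\bP^2_S)^n$ be defined by $M(u)p=0$. Away from the
centers, $Z$ is the graph of $\Phi$. Over the open part of $V$ where $M$ has rank
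three, $\ker M$ is a line bundle and $Z\to V$ is an isomorphism. Hence
$P^\circ\to V$ is an open immersion.

Over $k$, the map $Z\to V$ is surjective. A point $(p_i,u)\in Z$ has
$u_j=\phi_j(p_i)$ for $j\ne i$, so it is the limit of the graph along the $i$th
ray of $u$. Thus $V$ is irreducible and generically reduced, of codimension
$2n-3$. By (F1) it is Cohen--Macaulay, hence integral.

Locally, every configuration is pulled back from an open subset of the affine
space over $\bZ$ of $n$-tuples of $3\times4$ matrices. So for flatness we may
assume that $S$ is regular. The codimension of $V$ is at least that of its
fibers, and (F1) and (F2) apply. Density follows from (F3).
\end{proof}

For $n=2$, the determinant of $M$ is a bilinear form, nonzero in each fiber, that
vanishes on the image. Hence $V(\phi_1,\phi_2)$ is the hypersurface
$X=\{F_{12}=0\}$.

\begin{cor}\label{graph}
Let $U$ be the complement in $P$ of $L$ and the centers. Then $(\phi_1,\phi_2)$
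identifies $U$ with an open subscheme of $X$, and the part of
$V\subset X\times(\bP^2)^{n-2}$ lying over $U$ is the graph of
$(\phi_3,\dots,\phi_n)$. Moreover, $V$ determines $\Phi$ up to isomorphism.
\end{cor}

\begin{proof}
The first claim is Proposition~\ref{image} for two cameras. Over $p\in U$ the
first four rows of $M$ have rank three and kernel $p$, so the maximal minors
vanish exactly when the other rows annihilate $p$. This is the second claim.
Finally, $V$ determines $F_{12}$, as a generator of the bilinear forms in
$u_1,u_2$ that vanish on it. So it determines $(P,\phi_1,\phi_2)$ by
Lemma~\ref{pair}, and then the graph determines the other cameras.
\end{proof}

\subsection{Calibrations as planes}

Let $Q_i$ be the pullback under $\phi_i$ of an equation of $C_i$. It is a
quadratic form of rank three with radical $p_i$, defined locally on $S$ up to a
unit.

\begin{lem}\label{planes}
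Calibrations of $\Phi$ correspond to planes $H=\{h=0\}$ on which
$Q_1,\dots,Q_n$ are proportional. Over $k$, either $H$ contains no center and $C$
is smooth, or all centers lie on $L$ and $C$ is the double line $2L\subset H$.
\end{lem}

\begin{proof}
By (F3), $C\setminus p_i$ is schematically dense in $C$. So $C$ is a calibration
exactly when every $Q_i$ vanishes on it. A quadric of rank three contains no
plane, so this means that each $Q_i|_H$ is an equation of $C$. A plane section of
a cone is smooth if the plane misses the vertex, and is singular at the vertex
otherwise. A conic with two singular points is a double line.
\end{proof}

\section{Moduli and first-order deformations}

In this section we construct the moduli spaces and bound the tangent space of
the Hilbert scheme at a joint image.

\subsection{Moduli of uncalibrated configurations}

\begin{prop}\label{cam}
$\Cam_n$ is smooth, quasi-projective and irreducible of dimension $11n-15$.
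\end{prop}

\begin{proof}
The rank two forms are the smooth locus of the determinantal cubic in $\bP^8$,
which is irreducible of dimension $7$. This settles $n=2$. A pair has no
automorphisms, and a further camera is a triple of linear forms up to scale.
Hence $\Cam_n$ is a fiberwise nonempty open subscheme of the $(n-2)$-fold fiber
power of a $\bP^{11}$-bundle over $\Cam_2$.
\end{proof}

\subsection{Deformations of the joint image}

Here we work over $k$ and assume $n>2$. The next bound is the main step in
the proof of Theorem~\ref{main}.

\begin{prop}\label{tangent}
For every configuration, $\dim\Hom(\cI_V,\cO_V)\le 11n-15$.
\end{prop}

Fix $\theta\in\Hom(\cI_V,\cO_V)$. If $G$ is a form of multidegree $d$ vanishing
on $V$, then $\theta(G)$ is a section of $\cO_V(d)$, that is, a regular function
of multidegree $d$ on the preimage of $V$ in $(\bA^3\setminus0)^n$. Substituting
$(\phi_1,\dots,\phi_n)$ gives a section of $\cO(\sum d_i)$ on $\bP^3$ minus the
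centers. This extends to a homogeneous polynomial $G^\theta$. The operation is
additive, and $(EG)^\theta=E(\phi_1,\dots,\phi_n)\,G^\theta$ for every form $E$.

\begin{lem}\label{key}
The quadric $F_{12}^\theta$ vanishes on $L$.
\end{lem}

\begin{proof}
Suppose first that $p_3\notin L$. Choose coordinates in which
$\phi_1=(x,y,z)$, $\phi_2=(x,y,w)$ and $\phi_3=(z,w,*)$, so that $L=\{x=y=0\}$.
The forms
\[G=z_1x_2y_3-x_1z_2x_3,\qquad K=z_1y_2y_3-y_1z_2x_3\]
vanish on $V$, and
\begin{equation}\label{syz1}
z_2x_3F_{12}=x_2K-y_2G.
\end{equation}
Therefore $wzF_{12}^\theta=xK^\theta-yG^\theta$, and $F_{12}^\theta$ vanishes on
$L$.

Now suppose that $p_3\in L$. Choose coordinates in which $\phi_i=(x,y,*)$ for
$i=1,2,3$. The forms $F_{ij}=x_iy_j-y_ix_j$, for distinct $i,j\le3$, vanish on
$V$, and
\begin{equation}\label{syz2}
x_3F_{12}+x_1F_{23}+x_2F_{31}=0.
\end{equation}
Therefore $F_{12}^\theta+F_{23}^\theta+F_{31}^\theta=0$. Take a vector $v$ with
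$\phi_i(v)\ne0$. Since $\phi_i(p_i+\tau v)=\tau\phi_i(v)$ and $\theta(F_{ij})$
has degree one in its $i$th argument,
\[F_{ij}^\theta(p_i+\tau v)=\tau\cdot\theta(F_{ij})
\bigl(\phi_1(p_i+\tau v),\dots,\phi_i(v),\dots,\phi_n(p_i+\tau v)\bigr).\]
The last factor is regular at $\tau=0$, because none of its arguments vanishes
there. So $F_{ij}^\theta$ vanishes at $p_i$, and likewise at $p_j$. It follows
that $F_{12}^\theta=-F_{23}^\theta-F_{31}^\theta$ vanishes at $p_3$ as well as at
$p_1$ and $p_2$. A quadric through three points of $L$ contains $L$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{tangent}]
The quadratic forms vanishing on $L$ form a space of dimension $7$. By
Lemma~\ref{key}, it suffices to show that the kernel of
$\theta\mapsto F_{12}^\theta$ has dimension at most $11(n-2)$.

As $V$ is integral, an element of this kernel annihilates $F_{12}$. So it is a
section of the normal sheaf of $V$ in $X\times(\bP^2)^{n-2}$, and it is
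determined by its restriction to $U$. Over $U$ the scheme $V$ is a graph
(Corollary~\ref{graph}), with normal bundle $\bigoplus_{i\ge3}\phi_i^*T_{\bP^2}$.
The complement of $U$ has codimension two, and
$\phi_i:\bP^3\setminus p_i\to\bP^2$ is the total space of $\cO(1)$. Hence
\[h^0(U,\phi_i^*T_{\bP^2})=h^0(\bP^3\setminus p_i,\phi_i^*T_{\bP^2})
=\sum_{m\ge0}h^0(\bP^2,T_{\bP^2}(-m))=8+3=11.\qedhere\]
\end{proof}

\subsection{Moduli of calibrated configurations}

By Lemma~\ref{planes}, $\CalCam_n$ is a closed subscheme of the bundle of planes
in the universal $P$ over $\Cam_n$. So it is quasi-projective and $\nu_n$ is
proper. For smooth conics $C',C''\subset\bP^2$, let $\Isom(C',C'')$ be the scheme
of projective transformations carrying $C'$ to $C''$. It is \'etale locally
isomorphic to $\PGL_2$, hence smooth and irreducible of dimension $3$.

\subsubsection{Smooth calibrations}

\begin{prop}\label{nondegenerate}
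$N_n$ is smooth and irreducible of dimension $6n-7$.
\end{prop}

\begin{proof}
As $H$ misses the centers, $(\bx,w)=(\phi_1,h)$ is a system of coordinates on
$P$, and
\begin{equation}\label{normal}
\phi_i=R_i(\bx-t_iw),\qquad p_i=(t_i,1),\qquad R_1=I,\quad t_1=0,
\end{equation}
with $R_i$ invertible. The plane $w=0$ is a calibration exactly when each $R_i$
carries $C_1$ to $C_i$. The only ambiguity is a scalar in each $R_i$ and a common
scalar in the $t_i$. Thus $N_n$ is the open subscheme of
$\prod_{i\ge2}\Isom(C_1,C_i)\times\bP^{3n-4}$ on which $0,t_2,\dots,t_n$ are
distinct.
\end{proof}

Write $|\bx|^2$ for an equation of $C_1$ and use a dot for its bilinear form. In
the coordinates \eqref{normal} we may take $Q_i=|\bx-t_iw|^2$, and then
\begin{equation}\label{bisector}
Q_1-Q_i=w\,b_i,\qquad b_i=2\,t_i\cdot\bx-|t_i|^2w.
\end{equation}
For $i\ge2$, the forms $w$ and $b_i$ are independent in every fiber. In Euclidean
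terms, $b_i=0$ is the perpendicular bisector of $p_1$ and $p_i$.

\subsubsection{Two views}

Given a calibrated pair, scale $Q_2$ to agree with $Q_1$ on $H$, so that
$Q_1-Q_2=hh'$. The form $h'$ is nonzero in every fiber, since the cones have
different vertices. So $h'=0$ is also a calibration, and $h\mapsto h'$ is an
involution $\chi$ of $\CalCam_2$ over $\Cam_2$.

\begin{prop}\label{twoviews}
We have $\CalCam_2=N_2\cup\chi(N_2)$. This scheme is smooth and irreducible of
dimension $5$.
\end{prop}

\begin{proof}
If $h$ and $h'$ both vanished at $p_1$ in some geometric fiber, then $p_1$ would
lie in the radical of $Q_2=Q_1-hh'$, which it does not. So the two open sets
cover. By \eqref{bisector} they meet where $|t_2|^2\ne0$. Now apply
Proposition~\ref{nondegenerate}.
\end{proof}

\subsubsection{Degenerate calibrations}

\begin{prop}\label{degenerate}
For $n>2$, the closed set $D_n\subset\CalCam_n$ is also open. As an open
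subscheme it is smooth and irreducible of dimension $7n-10$.
\end{prop}

\begin{proof}
We begin with a normal form. Suppose that $H$ contains all the centers, over some
base. The radical of $Q_i|_H$ then contains all of them. So locally, after
scaling,
\begin{equation}\label{degform}
Q_i=y^2+h\ell_i,
\end{equation}
where $L=\{h=y=0\}$ contains all the centers. Since $Q_i$ has rank three and
radical $p_i$, the forms $h,y,\ell_i$ are a basis of the linear forms vanishing
at $p_i$.

Let $(A,\fm)$ be the local ring of $\CalCam_n$ at a point of $D_n$, and put
$s_i=h(p_i)\in\fm$. Scale the $Q_i$ so that $Q_i-Q_j=h\ell_{ij}$. Evaluating the
associated bilinear forms at $(p_i,p_j)$ gives
\[\ell_{ij}(p_j)\,s_i+\ell_{ij}(p_i)\,s_j=0.\]
Regard these equations, for $(i,j)=(1,2),(2,3),(3,1)$, as a linear system in
$s_1,s_2,s_3$. Modulo $\fm$ we may assume \eqref{degform}, so that
$\ell_{ij}=\ell_i-\ell_j$. The two coefficients reduce to $a_{ij}$ and $-a_{ji}$,
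where $a_{ij}=\ell_i(p_j)\ne0$. In coordinates on $L$ we have
$a_{ij}=\lambda_i\det(p_i,p_j)$ for some scalars $\lambda_i$. The determinant of
the system therefore reduces to
\[a_{12}a_{23}a_{31}-a_{21}a_{32}a_{13}=2a_{12}a_{23}a_{31}\ne0.\]
So $s_1=s_2=s_3=0$ in $A$, and by symmetry every $s_i=0$. Thus $D_n$ is open, and
$H$ contains all the centers over the open subscheme $D_n$.

The choices of $(h,y)$ in \eqref{degform}, up to a common scalar, form a torsor
$\widetilde D_n\to D_n$ under the two-dimensional group of affine transformations
of a line. Such a choice determines projective coordinates $(h:y:\ell_1:\ell_2)$
on $P$, the forms $\ell_3,\dots,\ell_n$ in these coordinates, and elements
$g_i\in\Isom(C_0,C_i)$ with $\phi_i=g_i(h,y,\ell_i)$. Here $C_0$ is the conic
$y^2+xz=0$. Conversely, any such $\ell_i$ and $g_i$ define a point of
$\widetilde D_n$, provided that the $\ell_i|_L$ are pairwise independent. So
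$\widetilde D_n$ is a fiberwise nonempty open subscheme of
$\bA^{4(n-2)}\times\prod_i\Isom(C_0,C_i)$. Hence $D_n$ is smooth and irreducible
of dimension $4(n-2)+3n-2$.
\end{proof}

In particular, the morphism $\CalCam_3\to\CalCam_2$ that forgets a camera is not
open, so it is not smooth as claimed in \cite[\S3.4]{LV}.

\section{Comparison morphisms}

It remains to study the maps in Theorem~\ref{main}. We treat decalibration
first, and then the two Hilbert schemes.

\subsection{Twisted pairs and decalibration}

\begin{lem}\label{twoplanes}
Over a local ring $(A,\fm)$, a calibrated pair in the form \eqref{normal} has
exactly two calibrations, $w=0$ and $b_2=0$.
\end{lem}

\begin{proof}
Let $g=0$ be a calibration. Put $(f,f')=(b_2,w)$ if $g$ is proportional to $w$
modulo $\fm$, and $(f,f')=(w,b_2)$ otherwise. Then $f=g=0$ is a line whose
reduction lies in the plane $w=0$. This plane meets the cones in a smooth conic,
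so $Q_2$ is nonzero modulo $\fm$ on the line. On the plane $g=0$ we have
$Q_1=\mu Q_2$ for some $\mu\in A$, so $ff'=(\mu-1)Q_2$ there. Restricting to the
line gives $\mu=1$. Since $f$ is a nonzerodivisor modulo $g$, the form $f'$ is a
multiple of $g$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}(3)]
By Proposition~\ref{twoviews}, a pair over $k$ that has a calibration has a
smooth one. Lemma~\ref{twoplanes}, applied over $k$ and $k[\eps]/(\eps^2)$, shows
that every nonempty geometric fiber of $\nu_2$ consists of two reduced points. A
fiber of $\nu_n$ is a closed subscheme of a fiber of $\nu_2$. So the proper
morphism $\nu_n$ is finite and unramified.

The scheme-theoretic image of $\nu_2$ is reduced, since $\CalCam_2$ is. On it,
$\nu_{2*}\cO$ has constant fiber dimension $2$ and is therefore locally free.
Hence $\nu_2$ is \'etale of degree $2$ over its image.

Let $n>2$. If a configuration over $k$ has two calibrations, then one of them is
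smooth, so we may use \eqref{normal}. By Lemma~\ref{twoplanes} for the pairs
$(\phi_1,\phi_i)$, a second calibration exists exactly when the planes $b_i=0$,
$i\ge2$, coincide. This says that
\[t_i=c_it_2\quad\text{and}\quad c_i^2|t_2|^2=c_i|t_2|^2\qquad(i\ge3)\]
for some scalars $c_i$. The centers are distinct, so $c_i\ne0,1$. The condition
is therefore that the centers are collinear and $|t_2|^2=0$, which means that the
smooth calibration is isotropic. In that case $b_2(p_1)=0$, so the second
calibration is degenerate.

Thus $\nu_n$ is injective on each of $N_n$ and $D_n$, and is a closed immersion
on each by (F4). The two images meet in the image of the isotropic locus of
$N_n$. This locus is nonempty of dimension $3(n-1)+1+(n-2)=4n-4$, which is less
than both $6n-7$ and $7n-10$. So $\nu_n$ is generically injective and is not
injective.
\end{proof}

\subsection{Morphisms to Hilbert schemes}

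\subsubsection{Uncalibrated cameras}

\begin{proof}[Proof of Theorem~\ref{main}(1)]
The space $\Cam_n$ is described in Proposition~\ref{cam}. By
Proposition~\ref{image} and Corollary~\ref{graph}, $\Phi\mapsto V(\Phi)$ is a
monomorphism $\Cam_n\to\Hilb_{(\bP^2)^n}$. For $n=2$ it is the inclusion
$\Cam_2\subset\bP^8$ followed by the proper monomorphism $F\mapsto\{F=0\}$, so it
is a locally closed embedding.

Let $n>2$, and consider the map of completed local rings at a closed point of a
geometric fiber. It is surjective, because a monomorphism is injective on tangent
vectors. Its target is a power series ring in $11n-15$ variables, and by
Proposition~\ref{tangent} its source is a quotient of such a ring. So it is an
isomorphism. By (F4) the monomorphism is flat, hence an open immersion.
\end{proof}

\subsubsection{Calibrated cameras}

The diagram Hilbert scheme $\cH=\Hilb_{C_1\times\cdots\times C_n\subset(\bP^2)^n}$
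parametrizes flat families $\Gamma\subset\prod C_i$ and $V\subset(\bP^2)^n$ with
$\Gamma\subset V$. It is closed in the product of the two Hilbert schemes. On
$N_n$ we put, as in \cite{LV},
\[\Flag(\Phi,C)=\bigl(\Gamma\subset V(\Phi)\bigr),\qquad\Gamma=\Phi(C).\]
Here $\Gamma$ is the graph of the isomorphisms $R_i:C_1\to C_i$.

A degenerate $C$ passes through the centers, so the definition must be extended.
In that case put $e_i=\phi_i(L)\in C_i$ and
\begin{equation}\label{axes}
\Gamma=\bigcup_{i=1}^n\ \{e_1\}\times\cdots\times C_i\times\cdots\times\{e_n\}.
\end{equation}
This lies in $V$, since $M(u)p_i=0$ on the $i$th component. For $n>2$ it is flat
over $D_n$, because each $(C_i,e_i)$ is locally isomorphic to $(\bP^1,0)$. So
$\Flag$ is a morphism on $N_n\sqcup D_n$.

For $n=2$, formula \eqref{axes} gives the unique extension of $\Flag$ from $N_2$.
Indeed, $F_{12}$ cuts out a relative divisor $\Sigma$ of bidegree $(2,2)$ on
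$C_1\times C_2$. On $\chi(N_2)$, define $\Gamma$ as the relative effective
divisor $\Sigma-\Phi(\chi C)$. If $C$ and $\chi C$ are both smooth, their images
are distinct irreducible $(1,1)$-curves in $\Sigma$, because $\Phi$ is injective
on $P^\circ$. So the two definitions agree on the reduced scheme
$N_2\cap\chi(N_2)$, and they glue. If $C$ is degenerate, $\Sigma$ contains the
two rulings \eqref{axes}, and these make up $\Sigma-\Phi(\chi C)$.

\begin{prop}\label{flag}
The morphism $\Flag$ is a locally closed embedding. For $n>2$ it is an open
immersion on the non-isotropic locus.
\end{prop}

\begin{proof}
Let $\cH'\subset\cH$ be the preimage of $\Cam_n\subset\Hilb_{(\bP^2)^n}$. By
part (1) of the theorem it is locally closed, and it is open if $n>2$. The
morphism $\CalCam_n\to\cH'$ is finite and unramified, because $\nu_n$ is and
$\cH'\to\Cam_n$ is separated. It is also injective on geometric points. Indeed,
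distinct smooth calibrations have distinct images, a configuration has at most
one degenerate calibration, and $\Gamma$ is reducible exactly in the degenerate
case. By (F4), $\CalCam_n\to\cH'$ is a closed immersion.

A calibration is non-isotropic exactly when $C\subset P^\circ$. Consider the
locus in $\cH'$ where $\Gamma\subset V^\circ$ and the corresponding subscheme of
$P^\circ\cong V^\circ$ is smooth with Hilbert polynomial $2m+1$, that is, a
smooth plane conic. These conditions are open. An $S$-point of this locus is a
configuration together with a smooth conic in $P^\circ$ that maps into every
$C_i$. This is the same as a non-isotropic $S$-point of $\CalCam_n$.
\end{proof}

\subsubsection{Isotropic configurations}

\begin{prop}\label{notopen}
If $(\Phi,C)$ is an isotropic configuration over $k$, then the image of $\Flag$
contains no neighborhood of $\Flag(\Phi,C)$.
\end{prop}

\begin{proof}
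Suppose that $C$ is smooth. In \eqref{normal}, the $t_i$ are multiples of one
point of $C_1$. After changing coordinates, $\Phi$ is thus given by
\eqref{example}, and $\Gamma$ is the diagonal copy of the conic $xz=y^2$. For
$\eps\in\bA^1$ put
\[\phi_i^\eps=(x-c_iw,\ \ y-\eps c_ix,\ \ z-\eps c_iy),\qquad
\gamma_\eps(s)=(s^2,\ s,\ 1,\ \eps s^3).\]
The centers $(c_i,\eps c_i^2,\eps^2c_i^3,1)$ are distinct, $\Phi^0=\Phi$, and
\[\phi_i^\eps(\gamma_\eps(s))=(1-\eps c_is)\,(s^2,s,1).\]
So $\Gamma\subset V(\Phi^\eps)$ for all $\eps$, and we obtain a curve
$\bA^1\to\cH$ through $\Flag(\Phi,C)$. Suppose that its value at some $\eps\ne0$
were in the image of $\Flag$. Then $\Phi^\eps$ would map a smooth conic onto
$\Gamma$. It also maps the twisted cubic $\gamma_\eps$ onto a dense subset of
$\Gamma$. This is impossible, as $\Phi^\eps$ is injective on $P^\circ$, which
contains all but finitely many points of both curves.

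Suppose that $C$ is degenerate. Replace $\phi_1$ by $g\phi_1$, where $g$ varies
in the stabilizer of $e_1$ in $\PGL_3$, an irreducible group. The joint image
still contains the curve \eqref{axes}. For general $g$, the first two cones have
different tangent planes along $L$. Then there is no degenerate calibration, and
the flag is not in the image.
\end{proof}

Propositions~\ref{nondegenerate}, \ref{twoviews}, \ref{degenerate}, \ref{flag}
and~\ref{notopen} prove part (2), and this completes the proof of
Theorem~\ref{main}.

The twisted cubic above is a horopter, the classical locus of points that have
equal images in two cameras \cite{Maybank}. The argument in \cite[\S3.5]{LV}
assumes that $\Phi$ is an isomorphism onto its image near $C$, which fails when
$C$ meets a line containing all the centers.

\begin{remark}
For $n>2$, one recovers an open immersion on all of $N_n$ by recording
$\Pi=\Phi(H)$ as well. Consider flags $\Gamma\subset\Pi\subset V$ in which
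$V=V(\Phi)$ for some $\Phi$, the scheme $\Pi$ projects isomorphically onto each
$\bP^2$, and $\Gamma$ projects isomorphically onto each $C_i$. These conditions
are open. Use $\Pi$ to identify the image planes, and hence the conics. Then
$F_{12}(u,u)=0$, so locally $F_{12}=\det(t,u_1,u_2)$, and
$(\phi_1,\phi_2)=(\bx,\bx-tw)$ by Lemma~\ref{pair}. For $u\ne t$ in $\bP^2$, the
first four rows of $M(u,\dots,u)$ have kernel $(u,0)$, so every $\phi_i(u,0)$ is
a multiple of $u$. Thus $\phi_i|_{w=0}$ is a scalar matrix, which is invertible
because $\phi_i$ has rank three. The flag therefore comes from a unique point of
$N_n$, with $H=\{w=0\}$.
\end{remark}

\section{Questions}

We close with two problems suggested by the proof.

\begin{question}
What is the local structure of $\cH$ along the isotropic locus of $N_n$?
\end{question}

For $n>2$, the closure of $\Flag(N_n)$ is one irreducible component, and the
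flags of twisted cubics through the centers lie on another. We do not know
whether further components pass through these points.

\begin{question}
Does the count in Proposition~\ref{tangent} extend to projections between
projective spaces of other dimensions?
\end{question}

A positive answer could strengthen the dominance theorem of \cite{IMU} to an open
immersion on an explicit locus.

\end{document}
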